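\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{Cubic TSP -- a $43/36$-approximation\\ for $3$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\maketitle

\begin{abstract}
We show how to find, in polynomial time, a travelling salesman tour of length less than $43/36\cdot n<1.195\cdot n$ in any $3$-connected cubic graph on $n$ vertices. For a general bridgeless cubic graph the bound increases by $5/6$ for each $2$-edge-cut.
\end{abstract}

\section{Introduction}

In the \emph{graphic travelling salesman problem} we are given a connected unweighted graph and look for a shortest closed walk through all its vertices. Any closed walk through all vertices is called a \emph{TSP tour}. The algorithm of Christofides \cite{C} approximates the problem with ratio $3/2$. Seb\H{o} and Vygen \cite{SV} reached $7/5$, and Gupta, Sohrabi, and Tun\c{c}el \cite{GST} recently obtained $89/64$. For subcubic graphs, the ratio $4/3$ of M\"omke and Svensson \cite{MS} was lowered to $17/13$ by Wigal and Yoo \cite{WY}.

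For cubic graphs one usually compares the length of the tour with the number of vertices $n$. The first results concerned $3$-connected graphs: Gamarnik, Lewenstein, and Sviridenko \cite{GLS} obtained the coefficient $3/2-5/389$, and Agarwal, Garg, and Gupta \cite{AGG} obtained $4/3$. Boyd et al.\ \cite{BSSS} extended the latter bound to bridgeless graphs. For simple bridgeless graphs the coefficient was brought slightly below $4/3$ in \cite{CLS,Z}, then to $1.3$ by Candr\'akov\'a and Luko\v{t}ka \cite{CL}, to $9/7$ by Dvo\v{r}\'ak, Kr\'al', and Mohar \cite{DKM}, and to $5/4$ by Wigal, Yoo, and Yu \cite{WYY}.

The coefficient $5/4$ is optimal \cite{DKM,LM}, and even bipartite cubic graphs may require $(6/5-o(1))\cdot n$ edges \cite{LM}. These examples have many $2$-edge-cuts, and Luko\v{t}ka and Maz\'ak \cite{LM} proposed to look for a better bound in $3$-connected graphs. We show that without $2$-edge-cuts the coefficient drops below both $5/4$ and $6/5$.

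\begin{theorem}\label{main}
Let $G$ be a connected bridgeless cubic graph with $n$ vertices and $k$ $2$-edge-cuts. Then $G$ has a TSP tour of length less than $43/36\cdot n+5/6\cdot k$. In particular, if $G$ is $3$-connected, then it has a TSP tour of length less than $43/36\cdot n$.
\end{theorem}

\noindent The tour can be found in polynomial time, which gives a $43/36$-approximation for $3$-connected cubic graphs. We do not determine the optimal coefficient for this class; the best lower bound we know of is $9/8$ \cite{LM}. For graphs with $k\ge n/15$ the bound of \cite{WYY} remains the better one.

Like \cite{CL,DKM}, we work with even factors. The idea of deleting an edge and averaging over the ways to continue is taken from \cite{WYY}, where a single edge is prescribed. We keep arbitrarily many prescribed paths, much as the exact algorithm of Eppstein \cite{E} keeps forced edges. The main new ingredient is a potential which pays for the circuits that these paths may close. The exchange used in Lemma~\ref{mixed} is a variant of the swaps of \cite{BSSS,CL}.

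Section~\ref{sec2} introduces networks and their potential, and formulates Theorem~\ref{net}, from which Theorem~\ref{main} will follow. Section~\ref{sec3} describes three reductions. In Section~\ref{sec4} we study our basic operation, which removes one edge. Sections~\ref{sec5} and~\ref{sec6} show that such operations can always be combined so that the potential does not grow. Section~\ref{sec7} completes the proofs and gives the algorithm.

\section{Even factors, networks}\label{sec2}

An \emph{even factor} $F$ of a connected cubic graph $G$ is a spanning subgraph whose components are circuits and isolated vertices. Its \emph{excess} is twice the number of circuits plus the number of isolated vertices. By adding a doubled spanning tree of $G/F$ to $F$ we get a TSP tour whose length is $n-2$ plus the excess of $F$ \cite{CL,DKM}.

A uniformly random even factor of a $3$-connected cubic graph has $n/4$ isolated vertices on average. We will decide the edges one by one and try to lower this average. The undecided edges will form a subdivision of a $3$-edge-connected cubic graph, and the chosen edges will form paths between its subdividing vertices. The following definition captures this situation.

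A \emph{network} $N$ consists of the following data.
\begin{itemize}
\item A $3$-edge-connected cubic multigraph $K$, whose vertices and edges we call the vertices and edges of $N$. Note that $K$ is simple unless it has two vertices. The two half-edges of an edge are its \emph{ends}.
\item For each edge, a finite set of \emph{ports} and two \emph{states}. Each end of the edge is \emph{active} in exactly one of the states.
\item For each state of an edge, a rational \emph{cost} and a partition of the ports and the active ends of the edge into pairs, called \emph{links}. The two costs of an edge differ by an integer.
\item A partition of all ports into pairs, called \emph{strands}. The two ports of a strand belong to different edges.
\end{itemize}
A \emph{configuration} selects a state of each edge so that every vertex has zero or two active ends. If we join the two active ends at each vertex that has them, then the selected links and the strands form closed \emph{curves}. The cost of the configuration is the total cost of the selected states plus twice the number of curves.

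The links of both states of an edge $e$ together form a path between the ends of $e$, called the \emph{spine}, and possibly some even circuits, called \emph{rings}. The two states alternate along them. A \emph{$2$-ring} is a ring with two ports. Let $x$ be an end-vertex of $e$. The \emph{first port of $e$ at $x$} is the port of the spine closest to $x$, if there is any. The \emph{bias of $e$ at $x$} is the cost of the state in which the end at $x$ is inactive, minus the cost of the other state. If $e$ has an even number of ports, then its two biases are equal and we denote them by $s(e)$. Otherwise they are opposite. We call $e$
\begin{itemize}
\item \emph{plain} if it has no port and $s(e)=1$;
\item \emph{level} if it has exactly one port and its bias is $0$;
\item \emph{dead} if it has no port outside $2$-rings and $s(e)\le 0$.
\end{itemize}

The \emph{mean cost} of an edge is the average of its two costs. Let $\mu$ be the sum of the mean costs of all edges, and let $f$, $\ell$, and $d$ be the numbers of strands, rings, and dead edges. The \emph{potential} of $N$ is
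$$
\Phi(N)=18\mu+13f+5\ell+2d-|V(K)|.
$$

A $3$-connected cubic graph $G$ on $n$ vertices becomes a network without ports if we give each edge the cost $-1/3$ when its ends are active and $2/3$ otherwise. Configurations correspond to even factors $F$. The edges cost $n-|E(F)|$ in total, which is the number of isolated vertices, so the cost of a configuration is the excess of $F$. All edges are plain and $\mu=n/4$, hence $\Phi=3.5\cdot n$. Thus the case $k=0$ of Theorem~\ref{main} is contained in the next statement.

\begin{theorem}\label{net}
Let $e_0$ be an edge of a network $N$. There are two configurations, one for each state of $e_0$, whose average cost is at most $(\Phi(N)+31)/18$.
\end{theorem}

We will repeatedly replace $N$ by a smaller network $N'$ such that each configuration of $N'$ yields a configuration of $N$ of no greater cost. The \emph{gain} of such a replacement is $\Phi(N)-\Phi(N')$. An edge \emph{dies} in a replacement if it becomes dead.

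There are four possible sets of active ends at a vertex in a configuration, which we call \emph{patterns}. To \emph{charge} a pattern means to add $2$ to the cost of every configuration that has it. Two distinct patterns agree in exactly one end, so the added amount is the number of ends that agree with the pattern, minus one. Therefore charging can be realized by changing the costs of the three edges. It changes their biases by $\pm1$ and increases $18\mu$ by $9$.

\section{Reductions}\label{sec3}

Our operations may temporarily produce a strand with both ports on the same edge $h$. We call it a \emph{chord}. To \emph{eliminate} the chords of $h$, we follow the links and chords in each state of $h$ separately. The resulting paths define the new links of this state. Each resulting closed curve is \emph{discarded}, and $2$ is added to the cost of the state. This preserves the costs of all configurations, and each discarded curve increases $18\mu$ by $18$.

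Equivalently, a chord $pq$ is replaced by two \emph{passages}, one for each state, joining the links of that state at $p$ and $q$. The spine and the rings are thereby reglued into a spine, rings, and discarded curves. One chord increases the number of these components by at most one, and decreases it by one if $p$ and $q$ lie in different components. Allowing for the death of $h$, we get the following.

\begin{observation}\label{one}
Eliminating a single chord gains at least $6$ if its ports are not linked, at least $-7$ if they are linked in exactly one state, and $-18$ if they form a $2$-ring.
\end{observation}

\emph{Ring reduction.} Let $p,q$ form a $2$-ring, and let $pp'$ and $qq'$ be strands. We delete $p$ and $q$, add the strand $p'q'$, and eliminate it if it is a chord.

\emph{Corner reduction.} Let $a,b,c$ be the edges at a vertex $x$, and let a strand join the first ports $p$ of $a$ and $q$ of $b$ at $x$. We delete this strand, and we delete the ends of $a$ and $b$ at $x$ together with their links. Then we turn $p$ and $q$ into the new ends at $x$, so that each new end is active exactly when the old one was not. The curves are unchanged, except that one curve is lost when both old ends were active. We make up for it by charging the empty pattern at $x$. A bias $s$ of $a$ or $b$ at $x$ becomes $1-s$, and the bias of $c$ at $x$ increases by one. In particular, $c$ does not die.

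\emph{Parallel reduction.} Suppose that there are no $2$-rings. Let $a,b,c$ be the edges at $x$. Let $pp'$ be a link of $a$ in a state $\alpha$, let $qq'$ be a link of $b$ in a state $\beta$, and let $pq$ and $p'q'$ be strands. We delete these four ports. In the other state of $a$ we link the former partners of $p$ and $p'$, and similarly for $b$. If exactly one of $\alpha,\beta$ is selected, the curves are unchanged. If both are selected, one curve is lost. If neither is selected, two arcs are reconnected, so at most one curve is lost. The last two possibilities together correspond to one state of $c$, and we add $2$ to its cost.

The gains follow directly from the definition of $\Phi$ and Observation~\ref{one}.

\begin{lemma}\label{red}
Let $t$ be the number of edges that die in the reduction.
\begin{enumerate}
\item A ring reduction gains at least $11$, unless $p',q'$ also form a $2$-ring. In that case it gains $0$ and changes no spine.
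\item A corner reduction gains at least $4-2t$, where $t\le2$.
\item A parallel reduction gains at least $8-2t$, where $t\le 3$.
\end{enumerate}
In particular, no reduction has negative gain, and a reduction that removes a port from a spine with at least two ports gains at least $2$.
\end{lemma}

A vertex is \emph{clean} if it admits no corner or parallel reduction. A network is \emph{reduced} if it has no $2$-ring and all its vertices are clean.

\section{Resolving an edge}\label{sec4}

A $3$-edge-cut is \emph{nontrivial} if both its sides have more than one vertex. An edge $e=xx'$ is \emph{removable} if $K$ has more than two vertices and $e$ lies in no nontrivial $3$-edge-cut. If we delete a removable edge and suppress $x$ and $x'$, the graph stays $3$-edge-connected, because a smaller cut together with $e$ would give a nontrivial $3$-edge-cut of $K$. We call $e$ \emph{ready} if it is removable, $x$ and $x'$ are clean, and the network has no $2$-ring.

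To \emph{resolve} $e$ in a state $\omega$, we delete $e$ and add the cost of $\omega$ to both costs of some other edge. The other two edges $a,b$ at $x$ are merged into a \emph{new edge}. Its states are the two pairs of states of $a$ and $b$ that are compatible with $\omega$ at $x$, and their costs are added. If the end of $e$ at $x$ is inactive in $\omega$, we join the links of $a$ and $b$ through $x$. If it is active, then $x$ becomes a port of the new edge and takes the place of the ends of $a$ and $b$. We do the same at $x'$.

The links of $\omega$ become parts of strands. A link between two ports turns two old strands into a \emph{fused} strand. A link between a port and an end \emph{extends} an old strand to $x$ or $x'$. A link between the two ends \emph{creates} the strand $xx'$, which is not a chord. Finally we eliminate all chords. The configurations of the result correspond to those of $N$ that select $\omega$, with the same costs.

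Before the chords are eliminated, the new edge at $x$ can be dead only if $a$ or $b$ was dead. Let $\sigma$ be the cost of the other state of $e$ minus the cost of $\omega$, and let $\ell(e)$ be the number of rings of $e$. The gain is at least
\begin{equation}\label{gain}
9\sigma-2+5\ell(e)+2\cdot[e\text{ is dead}]-13\cdot[\text{a strand is created}]+B.
\end{equation}
The \emph{bonus} $B$ consists of $13$ for each fused strand that is not a chord, and of a term $B_h$ for each edge $h$ with chords. The term $B_h$ is $13$ times the number of old strands in these chords, minus $18$ times the number of discarded curves, minus $5$ times the increase in the number of rings, minus $2$ if $h$ dies in the elimination. From now on $e$ is ready.

If $h$ is not a new edge, then all its chords are fused. The chords group the spine and the rings of $h$ into connected \emph{clusters}; we consider only clusters with a chord. A cluster is \emph{exceptional} if it consists of one ring with four ports and two chords.

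\begin{lemma}\label{far}
Let $h$ be an edge with chords that is not new. An exceptional cluster contributes at least $3$ to $B_h$, and any other cluster at least $8$. A cluster with $w$ chords that contains the spine contributes at least $8w$. In particular, $B_h\ge1$.
\end{lemma}
\begin{proof}
A cluster with $w$ chords made of $m$ components is reglued into at most $w-m+2$ components. If it contains the spine or a port not belonging to a chord, then one of the resulting components takes the place of the spine or of an old ring. The contribution is then at least $26w-18w$. Otherwise it is at least $26w-18(w-m+2)+5m=8w+23m-36$. As there is no $2$-ring, this is less than $8$ only for $m=1$ and $w=2$, when it equals $3$.
\end{proof}

Now let $h$ be the new edge formed from $a$ and $b$ at $x$. The \emph{size} of a component after the regluing is the number of its passages, where a passage of a fused chord counts twice. A discarded curve of size $2$ is \emph{short}.

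\begin{lemma}\label{near}
Suppose that the new edge $h$ at $x$ has chords.
\begin{enumerate}
\item There is at most one short curve. If there is one and $x$ is not a port, then the first ports of $a$ and $b$ at $x$ both had strands to $e$. If there is one and $x$ is a port, then it contains the strand extended to $x$, and one of these first ports had a strand joining $a$ and $b$.
\item We have $B_h\ge1$. If there is no short curve, then $B_h\ge6$, and if in addition some chord is fused, then $B_h\ge9$.
\end{enumerate}
\end{lemma}
\begin{proof}
A discarded curve of size $1$ would give a corner reduction at $x$. A short curve avoiding $x$ would give a parallel reduction at $x$. So every short curve passes through $x$.

If $x$ is not a port, the only link between ports of $a$ and $b$ is the one through $x$. Hence a short curve consists of this link and one fused chord. If $x$ is a port, then a short curve contains the extended strand, which ends, say, on $a$. Its other chord joins $a$ and $b$, and the port of this chord on $b$ can only be linked to $x$. This proves (a).

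We distribute $B_h$ among the components. A component of size $t$ gets $6.5t$ if it is the spine, $6.5t-5$ if it is a ring with $t\ge1$, and $6.5t-18$ if it is a discarded curve. Each old ring containing a port of a chord gets $5$, and at most $2$ is subtracted at the end. A short curve gets $-5$. Any other component of positive size gets at least $1.5$, and at least $8$ if its size is even. The sum of all sizes is even.

Suppose that a chord has a port on the spine. Then the new spine has size at least $2$, or it has size $1$ and another component has odd size. Either way we collect at least $8$. Otherwise there is no short curve, and we collect $5$ from an old ring and at least $3$ from the new components. This gives the first two bounds.

Suppose that a chord is fused and no curve is short. If one of its passages lies on the spine, on a ring, or on a curve of size at least $4$, we collect at least $13$. Otherwise its passages lie on two curves of size $3$, which get $3$ together and contain a chord that is not fused. In addition, we collect $8$ as before if the spine has positive size. If it does not, then that chord joins a ring of $a$ to a ring of $b$, and we collect $10$. Thus $B_h\ge9$.
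\end{proof}

In particular, $B\ge0$. Call the resolution \emph{light} if $e$ has at most one port and, at each of $x$ and $x'$, one of the other two edges has at most one port.

\begin{lemma}\label{light}
Suppose that a chord arises in a light resolution. After at most one ring reduction, whose gain we include in $B$, one of the following holds.
\begin{enumerate}
\item $B\ge 6$.
\item $B\ge3$, the edge $e$ has a port, one new edge has two chords, and a ring with at least four ports is cut off from its spine between the ports of one of these chords.
\end{enumerate}
\end{lemma}
\begin{proof}
No strand is fused, so only the new edges have chords, and each has at most two. By Lemma~\ref{near} we may assume that there is a short curve at $x$. Then $x$ is a port and $e$ has one port, so there is no short curve at $x'$, and we may assume that there is no chord there.

Two passages lie outside the short curve, and at least one of them is on the spine. If both are, then $B\ge13-5-2$. Otherwise the other one is the only passage of a ring, which is therefore cut off from the spine as described. If this ring has at least four ports, then the edge does not die and $B\ge6.5-5+1.5$. If not, then it is the only $2$-ring, and its reduction gains at least $11$.
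\end{proof}

\begin{lemma}\label{values}
A ready edge $e$ can be resolved with gain at least
\begin{enumerate}
\item $9s(e)-15$, in the state with active ends, if $e$ has no port and $s(e)\ge1$;
\item $-9s(e)$ if $e$ has no port and $s(e)\le0$;
\item $-2$, in either state, if $e$ is level;
\item $7$ if $e$ has a port on its spine and nonzero bias;
\item $4$ if $e$ has at least two ports, no ring, and zero bias, and $6$ if moreover it has at least three ports and none of its strands ends on a ring;
\item $4$ if $e$ has a ring, unless its spine has no port and $s(e)=1$, in which case the gain is at least $0$.
\end{enumerate}
Hence the gain can be made nonnegative unless $e$ is plain or level.
\end{lemma}
\begin{proof}
Parts (a)--(d) follow from (\ref{gain}). In (f) each state fuses some strands, so $B\ge1$. If a state with $\sigma\ge0$ creates no strand, it gains at least $4$. Otherwise the spine has no port and $s(e)\ge1$, and we gain at least $9s(e)-9$.

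In (e) each state gains at least $B-2$. Let $p_1,\dots,p_t$ be the ports of $e$ in the order along the spine. If some link $p_ip_{i+1}$ gives a fused strand that is not a chord, then $B\ge13$ in its state. So we may assume that all strands from $e$ lead to the same resulting edge $h$.

Let $h$ be the new edge at $x$. If $t=2$, we choose the state with the link $p_1p_2$. It produces no short curve, as otherwise Lemma~\ref{near}(a) would give a corner reduction at $x$. If $t\ge3$, then both states produce a fused chord, and by Lemma~\ref{near}(a) one of them produces no short curve. In both cases $B\ge9$.

Let $h$ not be new. If the chord given by $p_1p_2$ is not in an exceptional cluster, then $B\ge6$ by Lemma~\ref{far}. Otherwise we choose the other state. The cluster of the chord given by $p_2p_3$ then contains the other port of the strand from $p_1$, which is not a chord. So this cluster is not exceptional, and again $B\ge6$.

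Finally, let no strand from $e$ end on a ring. If $t\ge4$, then some state produces at least two chords and $B\ge14$. If $t=3$, there is one chord. Either its ports are linked and a port remains on the spine of $h$, so that $B\ge8$, or they are not linked and $B\ge19$.
\end{proof}

\begin{lemma}\label{two}
If a removable edge $g$ has at least two ports on its spine, then we can gain at least $2$ by reductions, possibly followed by resolving $g$.
\end{lemma}
\begin{proof}
We apply reductions as long as possible. If one of them removes a port from the spine of $g$, we use Lemma~\ref{red}. Otherwise $g$ becomes ready and Lemma~\ref{values} gives a gain of at least $4$.
\end{proof}

\section{Poles and triangles}\label{sec5}

Resolving a level edge loses $2$, but it usually prepares an edge that repays the loss. This works only if the prepared edge is removable, so we operate on a minimal side of a $3$-edge-cut.

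A \emph{pole} is a set $X$ of at least three vertices with exactly three edges leaving it. These are its \emph{boundary edges}. Their end-vertices in $X$, which are distinct, are the \emph{terminals}. Edges with both end-vertices in $X$ are \emph{inner}. A pole has an odd number of vertices and induces a connected graph. Every triangle is a pole, and resolving one of its edges contracts it to a vertex.

\begin{lemma}\label{poles}
Let $X$ be a pole.
\begin{enumerate}
\item A nontrivial $3$-edge-cut containing an inner edge of $X$ is the boundary of a smaller pole inside $X$. Hence the inner edges of a minimal pole are removable.
\item If $X$ is minimal and is not a triangle, then it contains no triangle and no two terminals are adjacent. Moreover, if an inner edge with a non-terminal end-vertex $x$ is resolved, then the new edge at $x$ is removable.
\end{enumerate}
\end{lemma}
\begin{proof}
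(a) Let $Y$ be the side of the cut for which $|X\cap Y|$ is even. At least four edges leave $X\cap Y$. By submodularity at most two edges leave $X\cup Y$, so the other side is contained in $X$.

(b) A triangle would be a smaller pole, and so would $X$ without two adjacent terminals. Suppose that the new edge lies in a nontrivial $3$-edge-cut. We can put back the other end-vertex $x'$ of the resolved edge without enlarging the cut, and then put $x$ on the side of $x'$. This gives a nontrivial $3$-edge-cut containing an inner edge of $X$, contrary to (a).
\end{proof}

\begin{lemma}\label{mixed}
Let $T$ be a triangle in a network without $2$-rings.
\begin{enumerate}
\item If $T$ has one level and two plain edges, then it can be contracted with gain at least $7$.
\item If $T$ has two level edges meeting at a clean vertex and one plain edge, then it can be contracted with gain at least $9$, plus the gain of eliminating at most one chord. The total gain is at least $2$.
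\end{enumerate}
\end{lemma}
\begin{proof}
We use the following remark. If four points are joined in pairs outside $T$, and two different pairings of them are available inside $T$, then one of these closes the outer paths into a single curve. So we may pretend that any of the three pairings is available inside. Let $m$ be the sum of the mean costs of the edges of $T$.

(a) Let $T=x_1x_2x_3$, let $x_1x_3$ be level with port $u$, and let $b_i$ be the boundary edge at $x_i$. In a configuration, one or three boundary ends are active. If only $b_1$ or only $b_3$ is active, we join it to $u$ at cost $m-1$. If only $b_2$ is active, we join it to $u$ at cost $m$. If all three are active, two pairings of $b_1,b_2,b_3,u$ are available at cost $m$.

We contract $T$ to a vertex $z$ and make $u$ the first port at $z$ of one edge $b_i$: the port $u$ takes the place of the old end, and it is linked to the new end in the other state. We take $i=2$, unless the strand from $u$ ends on $b_2$, in which case we take $i=1$. We add $m$ or $m-1$ to the cost of $b_2$ according to whether its old end was active or not. No chord arises, and $b_2$ does not die because it has a port. The gain is at least $9-2$.

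(b) Let $T=xyz$, let $xy$ and $xz$ be level with ports $u$ and $v$, and let $b$ be the boundary edge at $x$. Zero or two boundary ends are active. If the end of $b$ is inactive, we can join $u$ to $v$, and the active boundary ends to each other, at cost $m-1/2$. If it is active, two pairings are available at cost at most $m+1/2$. We contract $T$, fuse the strands from $u$ and $v$, and add these two costs to $b$. This gains at least $13-2-2$, as only $b$ can die. If the fused strand is a chord, we apply Observation~\ref{one}.
\end{proof}

Let $e,a,b$ be the edges at a vertex $x$, where $e$ is ready and level. If $a$ is also level, then \emph{pushing $e$ onto $b$} means resolving $e$ so that $x$ becomes a port. Unless a chord arises, the spine of the new edge at $x$ has two more ports than that of $b$.

If $a$ and $b$ are plain, we may instead resolve $e$ so that $x$ does not become a port. The new edge $g$ at $x$ has no port and $s(g)=2$. If no chord arises, we then resolve $g$ in the state with active ends. We call this an \emph{advance} at $x$.

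\begin{lemma}\label{advance}
Let $X$ be a minimal pole, other than a triangle, in a network without $2$-rings. Suppose that its vertices are clean and its inner edges are plain or level. Let $x$ be a non-terminal vertex of $X$. If exactly one edge at $x$ is level, then the advance at $x$ can be performed, its resolutions are light, and it gains at least $1$. If at least two edges at $x$ are level, then we can decrease the number of vertices with nonnegative gain.
\end{lemma}
\begin{proof}
We perform the first resolution of the advance, or a push at $x$. It is light, so if a chord arises, we gain at least $1$ by Lemma~\ref{light}. Otherwise the new edge $g$ at $x$ is removable by Lemma~\ref{poles}. After a push we recover the loss of $2$ by Lemma~\ref{two}. In an advance, the two new edges are not adjacent, since $X$ contains no triangle. So the edges adjacent to $g$ are unchanged. As $g$ has no port, it is ready, and its resolution is light and gains at least $3$.
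\end{proof}

A triangle is \emph{plain} or \emph{level} if all its edges are plain or level, respectively. We call these two kinds of triangles \emph{uniform}. They need the help of a boundary edge.

\begin{lemma}\label{uniform}
In a reduced network, let $X$ be minimal among the poles that are not uniform triangles. If $X$ contains a uniform triangle, then we can decrease the number of vertices with nonnegative gain.
\end{lemma}
\begin{proof}
Let $b=xy$ be an inner edge of $X$ that leaves a uniform triangle $T\subset X$ at $x$. If $y$ also lies in a uniform triangle inside $X$, we denote it by $T'$, and we choose the notation so that $T$ is level whenever $T'$ is. The edge $b$ is the only edge between $T$ and $T'$. By Lemma~\ref{poles}(a), it becomes removable once $T$ and $T'$ are contracted. We denote the edge that currently contains $b$ by $g$.

\emph{Level triangles.} If $T$ is level, we push one of its edges at $x$ onto $b$. If a chord arises, we are done by Lemma~\ref{light}. Otherwise we have lost at most $2$. The first ports at the remaining vertex of $T$ are unchanged, so a corner reduction at an end-vertex of $g$ must remove a port of $g$. Hence if one of these vertices is not clean, we recover $2$ by Lemma~\ref{red}. We may assume that both are clean. If $T'$ does not exist, we are done by Lemma~\ref{two}.

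If $T'$ is level, we resolve its edge opposite to $y$, and we have to recover $4$. If a chord arises, we recover $3+2$ by Lemmas~\ref{light} and~\ref{two}. (If the ring reduction of Lemma~\ref{light} is used, it alone gains enough.) Otherwise there is no corner reduction at $y$, and all three edges at $y$ have ports on their spines. So a parallel reduction at $y$ gains at least $4$. If there is none, then $g$ is ready and Lemma~\ref{values} gives at least $4$.

\emph{Plain triangles.} To contract a plain triangle, we resolve one of its edges in the state with active ends and apply the corner reduction to the created strand. The boundary edges regain their original ports and links, and the bias of one of them, which we may choose, is raised by one at the contracted vertex. The loss is at most $2$.

We contract each plain triangle among $T$ and $T'$ in two ways, raising the bias of $g$ or of another edge. This gives several variants of the network that differ only in their costs. The bias of $g$ takes two consecutive values if one triangle is plain, and three if both are. For the moment we count $g$ as dead in all variants whenever it is dead in one of them. The loss is still at most $2$ per triangle.

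We now apply the same reductions to all variants until they are reduced. The biases of $g$ remain consecutive. Lemma~\ref{red} remains valid under our convention, since it allows for the death of every affected edge without ports outside $2$-rings, except for one whose bias increases. If $T$ is level and some reduction removes a port from the spine of $g$, then that reduction repays the push. If $T$ is level and no reduction does so, then resolving $g$ gains at least $4$ and we are done.

It remains to gain $2$ for each plain triangle. If $g$ has a port, then Lemma~\ref{values}(d) or (f) gives at least $4$ in some variant. Otherwise let $s$ be the smallest value of $s(g)$. If $s\le-1$, we gain at least $9$ in that variant. If $s\ge1$, we gain at least $3$ in the variant $s+1$ and at least $12$ in the variant $s+2$, if it exists. If $s=0$, then in the variants with $s(g)\ge1$ we recover the $2$ paid for $g$ being dead, and for $s(g)=2$ we gain a further $3$.
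\end{proof}

\section{Poles with plain edges}\label{sec6}

We are left with minimal poles whose inner edges are all plain. Creating a first strand in such a pole loses $6$. Each advance returns $1$, and we will see that whatever stops the advances returns the rest.

\begin{lemma}\label{plain}
In a reduced network $N$, let $X$ be a minimal pole, other than a triangle, whose inner edges are all plain. Then we can decrease the number of vertices with nonnegative gain.
\end{lemma}
\begin{proof}
Suppose that $X$ contains a $4$-circuit. At a non-terminal vertex of the circuit, we resolve the edge leaving the circuit in the state with active ends. The circuit becomes a triangle with one level and two plain edges, so by Lemma~\ref{mixed}(a) we gain at least $-6+7$. Hence we may assume that $X$ contains no circuit of length at most $4$.

We keep writing $X$ for the set of its remaining vertices. Ports and strands not present in $N$ are called \emph{fresh}. A boundary edge that is dead in $N$ is counted as dead throughout, which can only overestimate the potential.

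We resolve an inner edge in the state with active ends. Suppose that afterwards $j$ advances have been completed inside $X$ without any chord arising. The gain so far is at least $j-6$, so we may assume that $j\le5$. We show that we can either complete another such advance or gain at least $6-j$.

There are $j+1$ fresh strands. Each edge incident with $X$ corresponds to a path of $N$ whose interior vertices are exactly its fresh ports. All edges of this path are plain, except possibly for an original boundary edge at one end. We call edges of this form \emph{tame}. The states of the original edges alternate along the path, so a tame inner edge has bias $1$ if its number of ports is even, and bias $0$ otherwise. We use five facts.

\begin{itemize}
\item[(F1)] \emph{A tame edge does not die by losing fresh ports in a corner or parallel reduction at a vertex of $X$, or in the elimination of a single chord with linked ports.} Indeed, if it loses all its ports, then its bias becomes that of the outermost original edge, increased by $2$ in the last case.

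\item[(F2)] \emph{Every pole inside $X$ has an inner edge with a port.} Otherwise it would be a pole of $N$, contrary to the minimality of $X$.

\item[(F3)] \emph{If $j\le1$, then no edge has two fresh ports and all vertices of $X$ are clean.} In $N$, any two fresh ports are joined by a path of at most three removed edges, and the ports of one strand by a path of at most two. So a violation would give a circuit of length at most $4$.

\item[(F4)] \emph{If a chord arises in a light resolution of a level inner edge with clean end-vertices, then we are done.} If $j\le1$, such a chord would give a corner reduction by (F3). So $j\ge2$, and case (a) of Lemma~\ref{light} gives a sufficient gain of $4$. In case (b) the two chords and the ports of the ring account for six fresh strands. So $j=5$, and the gain of $1$ is sufficient.

\item[(F5)] Suppose that we resolve an edge of a level triangle with clean vertices, and no chord arises. The remaining vertex $z$ admits no corner reduction. It is incident with an unchanged edge $c$, with a tame edge $g_1$ that has received two ports, and with an edge $g_2$ that has received one port $u$. \emph{If $c$ has a port or $g_1$ has at most three ports, then a parallel reduction at $z$ gains at least $6$.} To see this, note that by (F1) two edges can die only if $c$ has no port, $g_2$ has just two ports $u$ and $v$, and their strands end in linked ports of $g_1$. As the triangle had clean vertices, $u$ is not joined to the first or second port of $g_1$ counted from $z$, and $v$ is not joined to the second. So $g_1$ would have at least four ports.
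\end{itemize}

If some vertex of $X$ is not clean, then $j\ge2$ by (F3), and the reduction gains at least $4$ by (F1). So let all vertices of $X$ be clean.

\medskip\noindent
\emph{Case 1: $X$ contains a minimal pole $Y$ that is not a level triangle.}

If an inner edge of $Y$ has at least two ports, we gain at least $6$ by Lemma~\ref{values}(d) or (e). So let all inner edges of $Y$ be plain or level. By (F2) at least one is level.

If $Y$ is a triangle, we use Lemma~\ref{mixed}. We gain at least $7$, unless the fused strand in part (b) is a chord with linked ports. In that case $j\ge2$ by (F3). As in (F1), no edge dies in the elimination, so we gain at least $9-5=4$.

Let $Y$ not be a triangle. If some non-terminal vertex of $Y$ has exactly one level edge, we advance there. If a chord arises in the first resolution, we use (F4). If a chord arises in the second, its bonus is at least $6$ by Lemma~\ref{light}. Otherwise we have completed another advance.

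So we may assume that there is no such vertex. By Lemma~\ref{poles}(b), some non-terminal vertex $x$ of $Y$ has two level edges $e$ and $a$. Let $b=xy$ be its third edge. We call $x$ \emph{blocked} if $b$ is plain and the strands from both $e$ and $a$ end in first ports at $y$.

The strands from the level edges at $x$ are distinct, so $j\ge1$, and $j\ge2$ if $b$ is level. We also have $j\ge2$ if $x$ is blocked. Indeed, otherwise the four edges adjacent to $b$ carry all fresh ports. Those among them that are inner edges of $Y$ have distinct end-vertices away from $b$. Each such vertex is incident with only one edge with a fresh port, so it is a terminal of $Y$. Counting $y$ if it is a terminal, we find four terminals, a contradiction.

Suppose that $x$ is blocked. We push $e$ onto $b$ and then apply two corner reductions at $y$, which remove the two ports of the new edge at $x$ and leave it plain. By (F1), no edge dies in the first reduction, and at most one dies in the second. The gain is at least $-2+4+2=4$. Here and below, if a chord arises in the push, we use (F4) instead.

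Suppose that $x$ is not blocked. We push $e$ onto $b$. If $b$ is plain, we choose the notation so that the strand from $e$ does not end in a first port at $y$. The new edge $g$ at $x$ is tame and removable, it has at least two ports, and there is no corner reduction at its end-vertices. All edges at these vertices are tame, so a parallel reduction there gains at least $6$. If there is none, then resolving $g$ gains at least $6$. In total we gain at least $4$. If $j=1$, then there is no parallel reduction by (F3), and $g$ has two ports and bias $1$, so we gain at least $-2+7=5$.

\medskip\noindent
\emph{Case 2: $|X|>3$ and all minimal poles inside $X$ are level triangles.}

The three ports of a level triangle belong to distinct strands, so $j\ge2$. Let $Z\subseteq X$ be minimal among the poles that are not level triangles. The smaller poles inside $Z$ are pairwise disjoint level triangles.

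Suppose first that these triangles do not cover $Z$. Then an inner edge $b=xy$ of $Z$ joins a vertex $x$ of such a triangle to a vertex $y$ in none of them. It becomes removable when the triangle is contracted. If $b$ has at most one port, we treat $x$ exactly as in the last two paragraphs of Case~1, using (F5) for a parallel reduction at the remaining vertex of the triangle. If $b$ has at least two ports, we resolve the edge of the triangle opposite to $x$. By (F4) we may assume that no chord arises. Then we gain at least $6$, either by a parallel reduction at $x$, using (F5), or by resolving $b$. In each case the total gain is at least $4$.

Now let the triangles cover $Z$. There are at least three of them, so they carry at least nine of the at most twelve fresh ports. Hence $j\ge4$ and it suffices to gain $2$. We take two triangles $T$ and $T'$ joined by an edge $b=xy$ and follow the proof of Lemma~\ref{uniform}. If a chord arises in the push, we use (F4). Otherwise $g$ is tame, and by (F1) a reduction at an end-vertex of $g$ gains at least $4$, which is enough.

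If there is no such reduction, we resolve the edge of $T'$ opposite to $y$, and it suffices to recover $6$. If a chord arises, then case (b) of Lemma~\ref{light} is impossible, because the boundary edges of $T'$ other than $g$ carry at most three fresh ports. So the bonus is at least $6$. If no chord arises, we gain at least $6$ by a parallel reduction at $y$, as in (F5), or by resolving $g$.

\medskip\noindent
\emph{Case 3: $X$ is a level triangle or a single vertex.}

Again $j\ge2$. For a single vertex this holds because the original pole was not a triangle, and by (F3) its three edges cannot carry four fresh ports when $j=1$. If $X$ is a triangle, we choose a boundary edge with a fresh port and resolve the edge of the triangle opposite to it. By (F4) and (F5) we may assume that no chord arises and the remaining vertex is clean. So $X$ consists of one clean vertex $z$, there are $f=j+1\in\{3,4,5,6\}$ fresh strands, and it suffices to gain $8-j=9-f$.

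The fresh ports form initial segments of the three spines at $z$. For each pattern at $z$, these segments and the fresh strands form some closed curves and at most one path, which joins two original boundary edges. Each pair of boundary edges is joined for exactly one pattern. We delete the fresh ports and strands, and restore the original ends and links of the three edges while keeping their present costs. Then we charge each pattern once for each closed curve that it had. If $C$ is the total number of these curves over the four patterns, we gain at least $13f-9C-6$.

As $z$ is clean, a closed curve contains at least three strands, or at least two if it passes through $z$. Fix a pattern with $c$ closed curves. Let $p$ be the number of strands on the path, with $p=0$ if there is no path. Let $t=1$ if a closed curve passes through $z$, and $t=0$ otherwise. Then $3c\le f-(p-t)$.

At least two of the three edges have fresh ports, so $p\ge1$ whenever there is a path. If $p=t=1$, then a strand joins the outermost fresh ports of two edges, which can happen for only one pattern. Hence the sum of $p-t$ over the four patterns is at least $1+1+0-1$, and $3C\le4f-1$. Moreover, $c\le1$ for every pattern if $f=4$. For $f=3,4,5,6$ we therefore have $C\le3,4,6,7$, and we gain at least $6,10,5,9$, respectively. This is at least $9-f$.
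\end{proof}

\section{Proof and algorithm}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{net}]
Let $r$ be an end-vertex of $e_0$. We simplify $N$ using only poles that avoid $r$. The edges at $r$ may then be modified or merged with other edges, but they are never removed. So the two states of $e_0$ persist, and they are respected when a configuration is transferred back to $N$.

By Lemma~\ref{red} we can make the network reduced without increasing the potential. Suppose that it has more than two vertices and that $V(K)-r$ is not a uniform triangle. Let $X\subseteq V(K)-r$ be minimal among the poles that are not uniform triangles. If $X$ contains a uniform triangle, we apply Lemma~\ref{uniform}. Otherwise $X$ is a minimal pole and its inner edges are ready. If one of them is neither plain nor level, we apply Lemma~\ref{values}. If not, we apply Lemma~\ref{mixed} when $X$ is a triangle. When $X$ is not a triangle, we apply Lemma~\ref{advance} at a non-terminal end-vertex of a level inner edge, or Lemma~\ref{plain} if there is no such edge. In each case the number of vertices decreases and the potential does not increase.

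We repeat this as long as possible. If we stop because $V(K)-r$ is a uniform triangle, we contract it with a loss of at most $2$, as in the proof of Lemma~\ref{uniform}. After further reductions we have a reduced network $N'$ with two vertices and $\Phi(N')\le\Phi(N)+2$.

The network $N'$ has four configurations, and each state of each edge occurs in two of them. A curve that passes through no vertex contains at least three strands, and a curve that passes through exactly one vertex contains at least two. Hence a configuration whose curves pass through $t$ vertices has at most $f/3+t/2$ curves. The average value of $t$ is $3/2$. So the average cost of a configuration is at most
$$
\mu+\frac{2f}{3}+\frac32\le\frac{\Phi(N')+29}{18}\le\frac{\Phi(N)+31}{18}.
$$
For each state of $e_0$ we take the cheaper of its two configurations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Configurations and the potential also make sense for a connected bridgeless cubic multigraph $G$ with costs and without ports. We show by induction on the number $k$ of $2$-edge-cuts that some configuration has cost at most $(\Phi(G)+31+15k)/18$. For $k=0$ this follows from Theorem~\ref{net}.

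Otherwise let $W$ be a minimal side of a $2$-edge-cut. We replace the cut by an edge $e_0$ inside $W$ and an edge $e_1$ outside $W$. This splits $G$ into a $3$-edge-connected multigraph $G_0$ and a bridgeless multigraph $G_1$ with fewer than $k$ $2$-edge-cuts. The two edges of the cut are in the same state in every configuration, and we give $e_0$ the sum of their costs. Thus $e_0$ is dead only if one of them was.

Let $q$ and $q'$ be the costs of the configurations of $G_0$ given by Theorem~\ref{net}, with the ends of $e_0$ inactive and active, respectively. We give the corresponding states of $e_1$ the costs $q$ and $q'-2$. Then each configuration of $G_1$ extends to a configuration of $G$ with the same cost. Allowing for $e_1$ being dead, we have
$$
\Phi(G_1)\le\Phi(G)-\Phi(G_0)+18\left(\frac{q+q'}{2}-1\right)+2\le\Phi(G)+15,
$$
and the induction hypothesis applies.

With the costs from Section~\ref{sec2} we have $\Phi(G)=3.5\cdot n$. Therefore $G$ has a TSP tour of length at most
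$$
n-2+\frac{3.5\cdot n+31+15k}{18}=\frac{43}{36}\cdot n+\frac56\cdot k-\frac{5}{18}.
$$
\end{proof}

The proof translates directly into an algorithm. Each resolution or contraction removes two vertices and creates at most one strand, and each reduction removes a strand. So only $O(n)$ operations are performed. The cuts and poles can be found by examining all sets of at most three edges. The reductions are found by inspecting the links, and Lemma~\ref{uniform} compares at most four variants of the network. All costs are half-integers of polynomial magnitude. Once a configuration of the final network is chosen, we undo the operations in reverse order. The only choices on the way back are the pairings in Lemma~\ref{mixed}, which we make by tracing the curves. This yields an even factor $F$, and an Eulerian tour of $F$ together with a doubled spanning tree of $G/F$ is the required TSP tour. The whole procedure takes polynomial time.

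\end{document}
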